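\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{corollary}{Corollary}
\def\w{\omega}
\def\E{\mathbb{E}}

\begin{document}

\title{The limits of strategy-proof trading mechanisms for resource exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much trade strategy-proofness can guarantee when agents own several objects and cannot use money. In every sparse economy with fractional endowments, the best guarantee of an individually rational and strategy-proof mechanism is exponentially small in the number of fractional owners, whereas efficient mechanisms guarantee a constant. The collapse persists under approximate and ordinal Bayesian incentive constraints. In multi-unit exchange with $m$ objects, it persists even when order $\log m/\log\log m$ agents support every step of a beneficial trade. For the economies concerned, this threshold is tight up to a factor of order $\log\log m$.
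\end{abstract}

\noindent\textbf{Keywords}: market design; trading mechanism; strategy-proofness; gains from trade

\noindent\textbf{JEL Classification}: C78, D47, D82

\section{Introduction}

A trading mechanism should find the available gains from trade, respect endowments, and elicit preferences honestly. When every agent owns one object, \textit{top trading cycles} (TTC) does all three (Shapley and Scarf, 1974; Roth, 1982). This paper asks how much of that success extends to agents who own several objects, or shares of them.

For the \textit{fractional endowment exchange} (FEE) model, Yu and Zhang (2020) generalize TTC to \textit{balanced trading mechanisms} (BTMs). These are efficient and individually rational, and can be made fair. They are not strategy-proof, and no efficient and individually rational mechanism is (Athanassoglou and Sethuraman, 2011; Aziz, 2015). That impossibility concerns exact efficiency. It leaves room for a strategy-proof mechanism that realizes most of the gains from trade, which a designer might well prefer to a BTM.

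We show that strategy-proofness can cost essentially all of the gains. Consider any economy in which $n$ agents own shares of two objects each, and nobody owns objects from two of these pairs. For every individually rational and strategy-proof mechanism, there is a profile at which no assignment probability differs from the endowment by more than $2^{-n}$. At the same profile, every BTM lets each of the $n$ agents trade at least the smallest of those shares (Proposition \ref{prop:collapse}). We impose no symmetry, non-bossiness, or continuity. The loss remains exponential if lying is allowed to multiply an agent's gain by any fixed factor below two. Under ordinal Bayesian incentive constraints, expected trade can vanish although gains from trade exist with probability tending to one (Proposition \ref{prop:bayes}).

These bounds have the right order. A simple strategy-proof mechanism draws one object for each agent from her endowment and runs TTC (Proposition \ref{prop:draw}). Together, the results show that in \emph{every} sparse economy with $N$ fractional owners, the best strategy-proof guarantee is $2^{-\Theta(N)}$ (Corollary \ref{cor:sparse}). For ring economies we obtain the exact value (Proposition \ref{prop:exact}).

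One might attribute the collapse to each trader's veto over the cycle. We therefore turn to thick markets, in the multi-unit version of the model. With $m$ objects, trade remains exponentially small even when order $\log m/\log\log m$ agents support the same exchange at every step (Proposition \ref{prop:thick}). In the same class of economies, order $\log m$ supporters suffice to restore a constant fraction of that exchange (Proposition \ref{prop:sample}). The lower bound rests on a structural fact. The amount an agent receives is a polynomial in her decisions to accept objects, and its degree is at most the number of other agents who trade those objects (Lemma \ref{lem:degree}).

Section \ref{sec:model} defines the model. Section \ref{sec:fee} studies fractional endowments, and Section \ref{sec:ring} studies ring economies and thick markets. Section \ref{sec:conclusion} discusses what remains open. Proofs are in the appendix.

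\paragraph{Related literature}
The closest antecedents characterize deterministic rules. Barber\`a and Jackson (1995) show that strategy-proof exchange of divisible goods takes place in prespecified proportions, whose number is limited by the number of agents. Beyond two agents they use further axioms, including anonymity and non-bossiness. P\'apai (2007) characterizes fixed deal rules for indivisible goods by strategy-proofness, individual rationality, and a weak efficiency axiom. Lemma \ref{lem:degree} is in the same spirit, but allows randomization and needs no further axiom. Its two-agent case also resembles the posted-price theorem of Hagerty and Rogerson (1987). To our knowledge, the quantitative bounds below are new.

Bir\'o, Klijn and P\'apai (2026) study exact efficiency in multi-unit exchange. Manjunath and Westkamp (2021) recover efficiency, individual rationality, and strategy-proofness when preferences have three indifference classes. Oren and Roth (2021) and Emek and Shpiro (2024) bound the performance of truthful barter under dynamic trading and limits on cycle length, respectively. Our loss arises in a static market with no restriction on cycles. With money, Mailath and Postlewaite (1990) show that agreement among many veto holders becomes unlikely, and Ezra, Ganesh and Rubinstein (2026) study welfare approximation in multilateral trade.

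We borrow three ideas. Running TTC from random endowments goes back to Abdulkadiro\u{g}lu and S\"onmez (1998). Applying Markov's inequality to a symmetrized polynomial follows Nisan and Szegedy (1994). Letting a random sample set the terms for the other agents follows Goldberg, Hartline and Wright (2001) and Baliga and Vohra (2003).

\section{The exchange model}\label{sec:model}

An \textbf{economy} consists of finite sets $I$ of agents and $O$ of objects, and an endowment matrix $\w\in[0,1]^{I\times O}$. It is an \textbf{FEE economy} if every row sums to at most one. As in Yu and Zhang (2020), column sums need not be integers. It is a \textbf{multi-unit economy} if all entries are zero or one, with no bound on row sums. An example is the exchange of course seats, where a student holds at most one seat in each course. Agent $i$ \textbf{owns} $o$ if $\w_{i,o}>0$.

Each agent has a strict ranking $\succ_i$ of $O$. An \textbf{upper set} is an initial segment of this ranking.

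\paragraph{Allocation}
An \textbf{allocation} is a matrix $p\in[0,1]^{I\times O}$ with the same row and column sums as $\w$. Write $p_i(S)=\sum_{o\in S}p_{i,o}$. We say that $p_i$ \textbf{weakly dominates} $p_i'$ if $p_i(S)\ge p_i'(S)$ for every upper set $S$ of $\succ_i$. An allocation is \textbf{individually rational} (IR) if each $p_i$ weakly dominates $\w_i$. It is \textbf{sd-efficient} if no other allocation weakly dominates it for every agent.

In an FEE economy, $p$ is sd-efficient if and only if it has no \textbf{improving cycle}: objects $o_1,\dots,o_L,o_{L+1}=o_1$ and agents $i_1,\dots,i_L$ with $p_{i_\ell,o_\ell}>0$ and $o_{\ell+1}\succ_{i_\ell}o_\ell$ for all $\ell$ (Bogomolnaia and Moulin, 2001).

The \textbf{gain} of $i$ in an IR allocation is
\[
\gamma_i(p)=\max\{p_i(S)-\w_i(S): S\text{ is an upper set of }\succ_i\}.
\]
This is her largest increase in expected utility over all utility functions with values in $[0,1]$ that weakly agree with $\succ_i$. It also bounds the change in her holdings: $|p_{i,o}-\w_{i,o}|\le\gamma_i(p)$ for every $o$. The \textbf{total gain} is $\sum_i\gamma_i(p)$.

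\paragraph{Mechanism}
Fix an economy. A \textbf{mechanism} $\psi$ maps profiles of rankings to allocations, and is IR or sd-efficient if all its allocations are. For $r\ge1$, it is \textbf{$r$-strategy-proof} if, for every profile $\succ$, agent $i$, report $\succ_i'$, and upper set $S$ of $\succ_i$,
\[
\psi_i(\succ_i',\succ_{-i})(S)-\w_i(S)\le r\,\big[\psi_i(\succ)(S)-\w_i(S)\big].
\]
The case $r=1$ is \textbf{strategy-proofness}.

Given a prior under which rankings are independent, $\psi$ is \textbf{ordinally Bayesian incentive compatible} (OBIC) if, for every type in the support, the expected assignment from truth-telling weakly dominates that from any other report.

\begin{example}
Agents $1,\dots,n$ sit in a circle. Agent $g$ owns half of $a_g$ and half of $b_g$, and her ranking begins $a_{g+1},b_{g+1},a_g,b_g$. Balanced exchange requires the same quantity to pass between every two neighbors.

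Neighbors disagree about what should pass: the buyer $g-1$ prefers to get $a_g$, while the seller $g$ prefers to give $b_g$. The buyer can insist on $a_g$ by ranking $b_g$ below her endowment. The seller can insist on $b_g$ by ranking $a_g$ first. To deter both lies, a mechanism must carry out \emph{both} trades when neither insists. So one of the two trades is at most half the truthful quantity. These halvings compound around the circle.
\end{example}

\section{Strategy-proof mechanisms for fractional endowment exchange}\label{sec:fee}

\subsection{The collapse of trade}

The conflict in the example survives the presence of other agents and co-owners.

\begin{definition}
An FEE economy has a \textbf{separated family} of size $n\ge2$ and share $w>0$ if there are distinct agents $1,\dots,n$ and disjoint pairs of objects $\{a_g,b_g\}$ such that agent $g$ owns at least $w$ of both $a_g$ and $b_g$, and no agent owns objects from two different pairs.
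\end{definition}

We call these $n$ agents \textbf{traders}. A profile is \textbf{promising} if every IR and sd-efficient allocation gives each trader a gain of at least $w$. In particular, every BTM does so.

\begin{proposition}\label{prop:collapse}
Suppose that an FEE economy has a separated family of size $n$. For every IR and $r$-strategy-proof mechanism, there is a promising profile at which each agent's gain is at most $(r/2)^n$ and the total gain is at most $2n(r/2)^n$.
\end{proposition}

For instance, let $2n$ agents form couples, with each couple sharing two houses equally. Every IR and strategy-proof mechanism then has a profile at which it changes no probability by more than $2^{-n}$, while efficient trading gives half of the agents a gain of at least $1/2$.

A designer who knows the distribution of preferences does not escape the problem.

\begin{proposition}\label{prop:bayes}
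Suppose that an FEE economy has a separated family of size $n$. There is an independent prior under which the profile is promising with probability at least $1-n^{-1/3}$, while every IR and OBIC mechanism gives each agent an expected gain of at most $3\exp(-n^{1/3}/16)$.
\end{proposition}

\subsection{A mechanism with the optimal order}

\begin{center}\textbf{TTC from independent draws}\end{center}
\begin{itemize}
\item[] \textbf{Step 1}: Each agent $i$ independently draws a copy of object $o$ with probability $\w_{i,o}$, and draws nothing with the remaining probability.
\item[] \textbf{Step 2}: Run TTC among the agents who drew a copy. Copies of the same object are ranked by a fixed order of their holders.
\item[] \textbf{Output}: The expected assignment matrix, denoted by $\psi^D(\succ)$.
\end{itemize}
The draws only serve to compute the matrix, which has the row and column sums of $\w$.

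\begin{proposition}\label{prop:draw}
In every FEE economy, $\psi^D$ is IR and strategy-proof. Let $o_1,\dots,o_L,o_{L+1}=o_1$ be objects and $J_1,\dots,J_L$ disjoint sets of agents, with every member of $J_\ell$ preferring $o_{\ell+1}$ to $o_\ell$.

(1) If $J_\ell=\{i_\ell\}$ for all $\ell$, the total gain is at least $\prod_\ell\w_{i_\ell,o_\ell}$.

(2) If $\sum_{i\in J_\ell}\w_{i,o_\ell}\ge\mu\ge8\ln(2L)$ for all $\ell$, the total gain is at least $\mu/4$.
\end{proposition}

Define the \textbf{guarantee} of an IR mechanism as its smallest total gain over the profiles at which the endowment is not sd-efficient.

\begin{corollary}\label{cor:sparse}
Consider any FEE economy in which rows sum to one, positive shares are at least $w$, each agent owns at most $\Delta$ objects, and each object has at most $\Delta$ owners. Suppose that exactly $N>2\Delta^3$ agents own more than one object, and let $n=\lceil N/(2\Delta^3)\rceil$. Every IR and sd-efficient mechanism has guarantee at least $w$. The best guarantee $G^*$ of an IR and strategy-proof mechanism satisfies
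\[
w^N\le G^*\le 2n\,2^{-n}.
\]
\end{corollary}

For fixed $w$ and $\Delta$, this gives $G^*=2^{-\Theta(N)}$, whatever the pattern of ownership. Some restriction on ownership is needed. If $h$ agents share $h$ houses equally, an inefficient endowment always has an improving cycle of length two, and $\psi^D$ guarantees $1/h^2$.

\section{Ring economies and thick markets}\label{sec:ring}

A \textbf{ring economy} has $n\ge2$ groups $I_1,\dots,I_n$ of $t$ agents each, and disjoint sets $O_1,\dots,O_n$ of $k$ objects each. Indices are taken modulo $n$, and $m=nk$. Every member of $I_g$ owns $\delta$ of each object in $O_g$ and nothing else. A \textbf{fractional ring} has $t=1$ and $\delta=1/k$. A \textbf{multi-unit ring} has $\delta=1$ and any $t$.

\subsection{A bound on the choice an agent can be offered}

A \textbf{list ranking} for a member of $I_g$ is given by an ordered list $D$ of \textit{wanted} objects from $O_{g+1}$ and an ordered list $E$ of \textit{offered} objects from $O_g$. It puts $O_g\setminus E$ first, then $D$ in order, then $E$ in reverse order, and all other objects last. The first and last blocks follow a fixed order.

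At a profile of list rankings, IR lets an agent receive only wanted objects and give up only offered ones. Every group then receives the same total amount $F$ from the next group, as the appendix verifies. We call $F$ the \textbf{flow}.

\begin{lemma}\label{lem:degree}
Let $\psi$ be IR and strategy-proof in a fractional or multi-unit ring. Fix $i\in I_g$, her offered list, and list rankings for all other agents. There are numbers $c_M$ such that, for every wanted list $D$, the total amount of $O_{g+1}$ that she receives equals
\[
\sum_{M\subseteq D:\ 1\le|M|\le2t-1}c_M.
\]
\end{lemma}

Offering an agent one unit of her favorite wanted object in a set $M$ corresponds to a polynomial of degree $|M|$. So this cannot be her option once $|M|\ge2t$, however the mechanism uses the other reports. When $t=1$, her receipts are additive across objects. This yields an exact result.

\begin{proposition}\label{prop:exact}
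In a fractional ring, consider the $k^n$ profiles at which every agent wants one object and offers all her own, in a fixed order. At each of them, every IR and sd-efficient allocation gives each agent $1/k$ of her first choice, and $\psi^D$ gives her $k^{-n}$. Every IR and strategy-proof mechanism gives each agent at most $k^{-n}$ of her first choice at one of these profiles.
\end{proposition}

\subsection{How thick must a market be?}

A \textbf{route} is a choice of $o_g\in O_g$ for every $g$. A member of $I_g$ \textbf{supports} it if she prefers $o_{g+1}$ to $o_g$. A profile is \textbf{$\tau$-thick} if some route has at least $\tau$ supporters in every group. In a multi-unit ring, $\tau$ units can then be traded along that route.

\begin{proposition}\label{prop:thick}
Consider a multi-unit ring with $k=(16t^3)^t$. For every IR and strategy-proof mechanism, there is a $t$-thick profile at which the total amount changing hands is at most $tm\,2^{-n}$.
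\end{proposition}

Taking $n=k$ gives
\[
t=(1+o(1))\frac{\ln m}{6\ln\ln m}
\qquad\text{and total trade at most}\qquad tm\,2^{-\sqrt m}.
\]
At this profile all agents support the same route, and any $t-1$ of them could leave without closing it. A slightly thicker market behaves differently.

\begin{center}\textbf{Sampled route mechanism}\end{center}
\begin{itemize}
\item[] \textbf{Step 1}: Each agent independently becomes an \textit{observer} with probability $1/2$. Observers keep their endowments.
\item[] \textbf{Step 2}: Choose a route that maximizes the smallest number of supporting observers in a group. Break ties by a fixed order.
\item[] \textbf{Step 3}: Let $V$ be the smallest number of supporting non-observers in a group. In each $I_g$, the first $V$ of them in a fixed order give up $o_g$ and receive $o_{g+1}$.
\item[] \textbf{Output}: The expected assignment matrix.
\end{itemize}

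\begin{proposition}\label{prop:sample}
In every multi-unit ring, the sampled route mechanism is IR and strategy-proof. At every $\tau$-thick profile with $\tau\ge64\ln(2m)$, it trades at least $\tau/32$ units around the ring in expectation.
\end{proposition}

\section{Concluding remarks}\label{sec:conclusion}

The results support the decision of Yu and Zhang (2020) to give up exact strategy-proofness. In sparse economies, keeping it means accepting profiles at which almost nothing is traded. They also show that the loss from drawing private endowments before running TTC is, in order of magnitude of the exponent, the loss from strategy-proofness itself.

Several questions are not settled here. First, Propositions \ref{prop:thick} and \ref{prop:sample} leave a gap of order $\log\log m$. Second, we prove the thick-market bound only for multi-unit exchange. With fractional shares, co-owners can trade among themselves, and the proof of Lemma \ref{lem:degree} does not apply. Third, we do not know whether an IR and sd-efficient mechanism can be $r$-strategy-proof in all FEE economies for some constant $r\ge2$. Fourth, our participation and incentive constraints use stochastic dominance, and we make no claim about their expected-utility versions. Finally, we measure gains from a fixed endowment. Whether a strategy-proof mechanism can dominate random serial dictatorship in balanced markets is a different question (see Cs\'aji and Pej\'o, 2026), which our results do not answer.

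\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Abdulkadiro\u{g}lu, A. and T. S\"onmez (1998). Random serial dictatorship and the core from random endowments in house allocation problems. \textit{Econometrica} 66.

Athanassoglou, S. and J. Sethuraman (2011). House allocation with fractional endowments. \textit{International Journal of Game Theory} 40.

Aziz, H. (2015). An impossibility result for housing markets with fractional endowments. arXiv:1509.03915.

Baliga, S. and R. Vohra (2003). Market research and market design. \textit{Advances in Theoretical Economics} 3.

Barber\`a, S. and M. O. Jackson (1995). Strategy-proof exchange. \textit{Econometrica} 63.

Bir\'o, P., F. Klijn and S. P\'apai (2026). Balanced exchange in a multi-unit Shapley--Scarf market. BSE Working Paper 1342.

Bogomolnaia, A. and H. Moulin (2001). A new solution to the random assignment problem. \textit{Journal of Economic Theory} 100.

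Cs\'aji, G. and B. Pej\'o (2026). Improving random serial dictatorship through correlated lotteries. arXiv:2612.20677.

Emek, Y. and M.-E. Shpiro (2024). Barter exchange with bounded trading cycles. arXiv:2410.06683.

Ezra, T., A. Ganesh and A. Rubinstein (2026). Welfare approximation in multilateral trade. arXiv:2608.11351.

Goldberg, A., J. Hartline and A. Wright (2001). Competitive auctions and digital goods. \textit{SODA}.

Hagerty, K. and W. Rogerson (1987). Robust trading mechanisms. \textit{Journal of Economic Theory} 42.

Mailath, G. and A. Postlewaite (1990). Asymmetric information bargaining problems with many agents. \textit{Review of Economic Studies} 57.

Manjunath, V. and A. Westkamp (2021). Strategy-proof exchange under trichotomous preferences. \textit{Journal of Economic Theory} 193.

Nisan, N. and M. Szegedy (1994). On the degree of Boolean functions as real polynomials. \textit{Computational Complexity} 4.

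Oren, S. and O. Roth (2021). Mechanisms for trading durable goods. arXiv:2110.14271.

P\'apai, S. (2007). Exchange in a general market with indivisible goods. \textit{Journal of Economic Theory} 132.

Roth, A. E. (1982). Incentive compatibility in a market with indivisible goods. \textit{Economics Letters} 9.

Shapley, L. and H. Scarf (1974). On cores and indivisibility. \textit{Journal of Mathematical Economics} 1.

Yu, J. and J. Zhang (2020). Efficient and fair trading mechanisms for resource exchange in market design. arXiv:2005.06878.

\endgroup

\appendix
\section{Proofs}

We first construct the profiles used for Propositions \ref{prop:collapse} and \ref{prop:bayes}. Fix a separated family, with indices modulo $n$, and call its $2n$ objects \textit{paired}. Every agent ranks a \textit{top segment} of paired objects first, then all unpaired objects in a common order, and then the remaining paired objects in a fixed order.

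A non-trader who owns an object of pair $g$ has top segment $a_g,b_g$. Other non-traders have an empty top segment. The default top segment of trader $g$ is
\[
a_{g+1},\ b_{g+1},\ a_g,\ b_g.
\]
She may \textit{insist as a buyer}, which deletes $b_{g+1}$ from it. She may also \textit{insist as a seller}, which moves $a_g$ to the front. Let $A_g$ denote the event that $g-1$ insists as a buyer, and $B_g$ the event that $g$ insists as a seller. Both concern pair $g$.

Given an allocation, let $x_g^a,x_g^b$ be the amounts of $a_g,b_g$ held by trader $g-1$. Let $y_g^a,y_g^b$ be the net amounts of these objects given up by trader $g$.

\begin{lemma}\label{lem:account}
For every IR allocation at one of these profiles, the four amounts are nonnegative, and there is $F\in[0,1]$ such that, for all $g$,
\[
x_g^a+x_g^b=y_g^a+y_g^b=F\qquad\text{and}\qquad x_g^a+y_g^b\le F.
\]
Moreover, $x_g^a=F$ under $A_g$, and $y_g^b=F$ under $B_g$. Each trader's gain is $F$, nobody's gain exceeds $F$, and the total gain is at most $2nF$. The profile is promising if $A_g$ and $B_g$ do not both hold for any $g$.
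\end{lemma}

\begin{proof}[\normalfont\textbf{Proof of Lemma \ref{lem:account}}]
All paired objects that an agent owns lie in her top segment. By IR, she holds at least as much of this segment as she initially held of paired objects. The total supply of paired objects is fixed. Hence equality holds for everyone, and nobody holds a paired object outside her top segment.

IR now implies that nobody's holding of any initial segment of the unpaired objects decreases. Summing over agents gives equality again. So unpaired objects are not traded.

Each non-trader's total holding of pair $g$ is unchanged, which gives $x_g^a+x_g^b=y_g^a+y_g^b$. Trader $g$'s total holding of paired objects is unchanged, which gives $y_g^a+y_g^b=x_{g+1}^a+x_{g+1}^b$. Let $F$ be the common value.

By IR, no non-trader loses any $a_g$. Hence $y_g^a\ge x_g^a\ge0$, and therefore $x_g^a+y_g^b\le F$. Trader $g$'s top segment without $b_g$ is an upper set on which her holding increases by $y_g^b$. Hence $y_g^b\ge0$. Under $A_g$, object $b_g$ is outside the buyer's top segment, so $x_g^b=0$. Under $B_g$, IR on $\{a_g\}$ gives $y_g^a=0$.

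The increases on trader $g$'s upper sets lie in $\{0,x_{g+1}^a,y_g^b,F\}$. The value $F$ occurs at the last object of pair $g+1$ in her top segment. The gains of the non-traders who own objects of pair $g$ sum to $y_g^a-x_g^a\le F$, and all other non-traders gain nothing. This proves the claims about gains.

Finally, suppose that $A_g$ and $B_g$ never both hold. Let $o_g=b_g$ under $B_g$, and $o_g=a_g$ otherwise. Every trader $g$ prefers $o_{g+1}$ to $o_g$ and holds at least $w-F$ of $o_g$. If $F<w$, this is an improving cycle. So sd-efficiency requires $F\ge w$.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{prop:collapse}}]
Write $F(R)$ for the value in Lemma \ref{lem:account} at the allocation selected for profile $R$. Suppose that neither $A_g$ nor $B_g$ holds at $R$. Let $R^A$ and $R^B$ be obtained by switching on $A_g$ and $B_g$, respectively.

Consider trader $g-1$ and her upper set at $R$ that ends with $a_g$. It consists of $a_g$, together with $a_{g-1}$ if she insists as a seller. In the latter case her holding of $a_{g-1}$ is unchanged at both $R$ and $R^A$. So her increase on this set is $x_g^a(R)$ at $R$, and $x_g^a(R^A)=F(R^A)$ at $R^A$. Therefore $F(R^A)\le r\,x_g^a(R)$.

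Next consider trader $g$ and her top segment without $b_g$. Her increase on this set is $y_g^b(R)$ at $R$, and $y_g^b(R^B)=F(R^B)$ at $R^B$. Therefore $F(R^B)\le r\,y_g^b(R)$. By Lemma \ref{lem:account},
\[
F(R^A)+F(R^B)\le rF(R).
\]

Start from the profile at which nobody insists, and apply this inequality for $g=1,\dots,n$ in turn. The sum of $F$ over the $2^n$ profiles at which exactly one of $A_g,B_g$ holds for each $g$ is at most $r^n$. One of these profiles has $F\le(r/2)^n$. Lemma \ref{lem:account} completes the proof.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{prop:bayes}}]
Let the $2n$ events $A_g,B_g$ be independent, each with probability $\varepsilon=n^{-2/3}$. Rankings are then independent across agents. By Lemma \ref{lem:account}, the profile is promising with probability at least $1-n\varepsilon^2=1-n^{-1/3}$.

Apply OBIC to the buyer's upper set in the preceding proof, and average over whether she insists as a seller. This gives
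\[
\E[x_g^a\mid\text{not }A_g]\ge\E[x_g^a\mid A_g]=\E[F\mid A_g].
\]
Hence $\E[x_g^a]\ge\E[F\mid A_g]$. The seller's upper set similarly gives $\E[y_g^b]\ge\E[F\mid B_g]$. Thus
\[
\E[F\mid A_g]+\E[F\mid B_g]\le\E[F].
\]

Let $X$ count how many of the $2n$ events occur. Multiplying by $\varepsilon$ and summing over $g$ yields $\E[FX]\le\varepsilon n\,\E[F]$. So the profiles with $X>\frac32\varepsilon n$ contribute at most two thirds of $\E[F]$. Since $F\le1$ and $\E[X]=2\varepsilon n$, the Chernoff bound gives
\[
\E[F]\le3\Pr\big[X\le\tfrac34\E[X]\big]\le3\exp(-\varepsilon n/16).
\]
No agent's gain exceeds $F$.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{prop:draw}}]
In a housing market with strict rankings, TTC is strategy-proof (Roth, 1982). Also, no coalition can make all its members strictly better off than under TTC by reallocating its own endowments (Shapley and Scarf, 1974). The draws do not depend on reports, and each ranking of copies refines the reported ranking of objects. So for every draw, truth-telling gives an agent an object at least as good as her draw and as the result of any lie. Taking expectations proves IR and strategy-proofness.

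Let $X_\ell$ count the members of $J_\ell$ who draw $o_\ell$. Call such a member \textit{successful} if she ends with an object she strictly prefers to $o_\ell$. An agent who draws an object in an upper set also ends in that set. Hence each member's gain is at least her probability of success.

At every draw, at least $\min_\ell X_\ell$ agents are successful. Otherwise each $J_\ell$ would contain a member who draws $o_\ell$ and ends with a copy of $o_\ell$. These agents would all be strictly better off exchanging their draws along the cycle, a contradiction. So the total gain is at least $\E[\min_\ell X_\ell]$.

In case (1), this expectation equals $\prod_\ell\w_{i_\ell,o_\ell}$. In case (2), the Chernoff bound gives $\Pr[X_\ell\le\mu/2]\le e^{-\mu/8}\le1/(2L)$ for each $\ell$. Thus $\min_\ell X_\ell\ge\mu/2$ with probability at least $1/2$.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Corollary \ref{cor:sparse}}]
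Choose a pair of owned objects for each of the $N$ agents. Repeatedly select a remaining agent, and discard every agent whose pair contains an object owned by some owner of an object in the selected pair. The selected pair has at most $2\Delta$ owners, who own at most $2\Delta^2$ objects. So each round removes at most $2\Delta^3$ agents, including the selected one. The first $n$ selections form a separated family. At the profile in Proposition \ref{prop:collapse} the endowment is not sd-efficient, which proves the upper bound.

Now take any profile at which $\w$ is not sd-efficient, and a shortest improving cycle. Its agents are distinct. Indeed, suppose that $i$ gives $o$ for $\bar o$ and also $o'$ for $\bar o'$, where she weakly prefers $\bar o$ to $\bar o'$. Then $\bar o\succ_i o'$, and letting her give $o'$ for $\bar o$ produces a shorter improving cycle.

At most $N$ shares on this cycle are below one. By Proposition \ref{prop:draw}(1), $\psi^D$ has total gain at least $w^N$. In an IR and sd-efficient allocation, some agent on the cycle holds none of the object she gives up in the cycle. Her holding has changed by at least $w$, so her gain is at least $w$.
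\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Lemma \ref{lem:degree}}]
(\textbf{Accounting}) Consider an IR allocation at a profile of list rankings. Nobody holds more than $\delta$ of an object: in a fractional ring this is the total supply, and in a multi-unit ring $\delta=1$. For a member of $I_g$ with lists $D,E$, IR on $O_g\setminus E$ therefore makes her keep all these objects. IR on $O_g\cup D$ leaves her nothing outside that set.

So each agent $j$ receives amounts $x_j(o)\ge0$ of wanted objects only, and gives up amounts $y_j(o)\ge0$ of offered objects only, with equal totals. For every $b\in O_{g+1}$,
\begin{equation}\label{eq:balance}
\sum_{j\in I_g}x_j(b)=\sum_{j\in I_{g+1}}y_j(b).
\end{equation}
It follows that every group receives the same total amount $F$.

(\textbf{Invariance}) If a set is an upper set of two rankings of an agent, strategy-proofness in both directions gives her the same amount of it under both reports. Hence, with everything else fixed, the amount that $i$ receives from an initial segment $S$ of her wanted list depends only on the set $S$. Denote it by $v(S)$, with $v(\emptyset)=0$.

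Let $P=(I_g\cup I_{g+1})\setminus\{i\}$, so that $|P|=2t-1$. For $j\in P$, let $L_j$ be her wanted list if $j\in I_g$, and her offered list if $j\in I_{g+1}$. We vary only $L=(L_j)_{j\in P}$ and the wanted list of $i$, and write $v(S;L)$. We use the following fact for $b\in O_{g+1}$.

\begin{quote}
$(*)$ The amount of $b$ that $j\in P$ trades is zero if $b$ is not on $L_j$. It does not change when she deletes the last entry of $L_j$, unless that entry is $b$.
\end{quote}

To verify the second claim, suppose that $b$ is on $L_j$ but is not last. Deleting the last wanted object moves an object that is below $b$ further down. Deleting the last offered object moves an object that is above $b$ further up. In both cases, the upper sets ending just before $b$ and at $b$ are unchanged. So her holding of $b$ is unchanged.

(\textbf{Degree}) For $M\subseteq O_{g+1}$, define
\[
c_M(L)=\sum_{S\subseteq M}(-1)^{|M|-|S|}v(S;L).
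\]
By M\"obius inversion, $v(D;L)=\sum_{M\subseteq D}c_M(L)$, and $c_\emptyset=0$. It remains to show that $|M|\le|P|$ whenever $c_M$ is not identically zero.

Fix $b\in M$. For each $U\subseteq M\setminus\{b\}$, let $i$ list $U$ in a fixed order, followed by $b$. She then receives $v(U\cup\{b\};L)-v(U;L)$ of $b$. The sum of these amounts, with signs $(-1)^{|M|-1-|U|}$, equals $c_M(L)$. Substituting (\ref{eq:balance}) for each amount gives
\begin{equation}\label{eq:split}
c_M(L)=\sum_{j\in P}\phi_j^b(L)\qquad\text{for all }L.
\end{equation}
Here $\phi_j^b$ is a signed sum, over these reports of $i$, of the amounts of $b$ that $j$ trades. It inherits both properties in $(*)$.

Choose $L$ with $c_M(L)\ne0$ and with the smallest total length of lists. Let $J\subseteq P$ be the agents whose lists are nonempty. For $T\subseteq J$, let $L^T$ be obtained by deleting the last entry of $L_j$ for every $j\in T$. By minimality, $c_M(L^T)=0$ whenever $T\ne\emptyset$. Hence (\ref{eq:split}) gives
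\[
0\ne c_M(L)=\sum_{T\subseteq J}(-1)^{|T|}c_M(L^T)
=\sum_{j\in P}\ \sum_{T\subseteq J}(-1)^{|T|}\phi_j^b(L^T).
\]
If $j\notin J$, every term of the inner sum is zero. If $j\in J$ and her last entry is not $b$, the terms for $T$ and $T\cup\{j\}$ cancel for each $T\subseteq J\setminus\{j\}$. Therefore $b$ is the last entry of some list in $L$.

The choice of $L$ did not depend on $b$. So every element of $M$ is the last entry of a list in $L$, and $|M|\le|P|=2t-1$.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{prop:exact}}]
At each of these profiles, an IR allocation gives every agent the same amount $F\le1/k$ of her first choice. If $F<1/k$, the wanted objects form an improving cycle. So sd-efficiency requires $F=1/k$. Under $\psi^D$, trade occurs exactly when every agent draws the object wanted by her predecessor, which has probability $k^{-n}$.

Now take any IR and strategy-proof mechanism, and let everyone offer all her objects. By Lemma \ref{lem:degree} with $t=1$, the flow under any wanted list of an agent is the sum of the flows under the corresponding one-object lists. Start from the profile at which everyone wants all objects of her successor, and expand one agent at a time. The flows at the $k^n$ profiles sum to the flow at the starting profile, which is at most one. So one of them is at most $k^{-n}$.
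\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{prop:thick}}]
We use A. A. Markov's inequality: a real polynomial $Q$ of degree at most $d$ satisfies $\max_{[-1,1]}|Q'|\le d^2\max_{[-1,1]}|Q|$. After rescaling, if $0\le Q\le a$ on $[0,1]$, then $|Q'|\le d^2a$ on $[0,1]$.

Let everyone offer all her objects, and let all lists follow a fixed order. Include each object of the next group in each agent's wanted list independently with probability $\pi=1/(16t^3)$. Write $\mathbf D_g$ for the wanted lists of group $g$. For $g=0,\dots,n$, define
\[
\alpha_g=\max_{\mathbf D_1,\dots,\mathbf D_g}\E\big[F\mid\mathbf D_1,\dots,\mathbf D_g\big].
\]
Then $\alpha_0=\E[F]$ and $\alpha_n\le tk$. We claim that $\alpha_{g-1}\le\alpha_g/4$.

Fix $\mathbf D_1,\dots,\mathbf D_{g-1}$ and $i\in I_g$. Let $Q_i(z)$ be the expected amount of $O_{g+1}$ that $i$ receives when her own inclusion probability is $z$. All other agents in groups $g,\dots,n$ keep probability $\pi$. For fixed reports of the others, Lemma \ref{lem:degree} gives the expectation $\sum_Mc_Mz^{|M|}$. So $Q_i$ has degree at most $2t-1$, and $Q_i(0)=0$.

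Agent $i$ receives between zero and $F$. Conditioning on $\mathbf D_g$ therefore shows that $0\le Q_i\le\alpha_g$ on $[0,1]$. By Markov's inequality, $Q_i(\pi)\le4t^2\pi\alpha_g$. Hence
\[
\E\big[F\mid\mathbf D_1,\dots,\mathbf D_{g-1}\big]=\sum_{i\in I_g}Q_i(\pi)\le4t^3\pi\alpha_g=\alpha_g/4.
\]
This proves the claim, and so $\E[F]\le tk\,4^{-n}$.

Since $k=\pi^{-t}$, a group has an object wanted by all its members with probability
\[
1-(1-\pi^t)^k\ge1-1/e>1/2.
\]
The groups are independent, so all of them have such an object with probability greater than $2^{-n}$. Some profile in this event therefore has $F\le tk\,2^{-n}$. Every agent ranks her wanted objects above her own, so this profile is $t$-thick. The total amount changing hands is $nF\le tm\,2^{-n}$.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{prop:sample}}]
Fix the set of observers. An observer's assignment does not depend on her report. A non-observer cannot affect the route, and her report matters only through whether she supports it. If she does, she either makes the proposed exchange or keeps her endowment. If she does not, she keeps her endowment. So truth-telling is optimal and IR for every set of observers, and hence in expectation.

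Call $(o,o')\in O_g\times O_{g+1}$ a \textit{step}, supported by the members of $I_g$ who prefer $o'$ to $o$. There are at most $m^2$ steps. Suppose that a step has $s\ge\tau/4$ supporters. By Hoeffding's inequality, at least $s/4$ of them are observers and at least $s/4$ are non-observers, except with probability at most $2e^{-s/8}\le2e^{-\tau/32}$. This holds for all such steps simultaneously with probability at least
\[
1-2m^2e^{-\tau/32}\ge1/2.
\]

On this event, the route that makes the profile $\tau$-thick has at least $\tau/4$ supporting observers at every step. So the chosen route does too. Each of its steps then has at least $\tau/4$ supporters, and hence at least $\tau/16$ supporting non-observers. Thus $V\ge\tau/16$ with probability at least $1/2$, and $\E[V]\ge\tau/32$.
\end{proof}

\end{document}
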